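\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hg}{{}_2F_1}
\newcommand{\chg}{{}_1F_1}
\newcommand{\ep}{\varepsilon}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The largest eigenvalue of the generalized Cauchy ensemble]
{A short proof of the scaling limit and rate of convergence for the
largest eigenvalue of the generalized Cauchy ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the generalized Cauchy ensemble of $N\times N$ Hermitian
matrices, with complex parameter $s$, $\Re s>-1/2$. Najnudel, Nikeghbali
and Rubin proved that the distribution function of the largest eigenvalue
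divided by $N$ converges together with three derivatives, that the limit
is governed by a Painlev\'e-V equation, and that the error is $O(1/N)$.
We give a short proof of these three results, for every admissible $s$.
The convergence and its rate, for derivatives of all orders, are read off
from one holomorphic function in which $1/N$ is a variable. The Painlev\'e
equation is derived directly for the limit, from a commutator of rank one.
Neither the finite $N$ Painlev\'e-VI equation nor a Riemann--Hilbert
problem is needed.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Fix a complex number $s$ with $\Re s>-1/2$, and write
\[
a=\Re s,\qquad b=\Im s,\qquad c=2a+1>0.
\]
The \emph{generalized Cauchy ensemble}, also named after Hua and Pickrell,
is the law on $N\times N$ Hermitian matrices $X$ with density proportional
to $\det((1+iX)^{-s-N})\det((1-iX)^{-\bar s-N})$. The joint density of the
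eigenvalues is
\begin{equation}\label{density}
\mathrm{const}\cdot\prod_{1\le j<k\le N}(x_j-x_k)^2\prod_{j=1}^N w_H(x_j),
\qquad w_H(x)=(1+x^2)^{-a-N}e^{2b\arctan x}.
\end{equation}
The Cayley transform turns \eqref{density} into a circular ensemble with a
Fisher--Hartwig singularity at the point $1$, and into the circular unitary
ensemble if $s=0$. The largest eigenvalue $\lambda_1(N)$ is of order $N$,
and its image is a neighbour of the singularity.

Borodin and Olshanski \cite{BO} computed the correlation kernel of
\eqref{density} and its scaling limit, the confluent hypergeometric kernel.
For fixed $N$, the law of $\lambda_1(N)$ is described by a Painlev\'e-VI
equation. Witte and Forrester \cite{WF} obtained it for real $s$ by the
method of Tracy and Widom \cite{TW}, and Forrester and Witte \cite{FW} for
complex $s$ by $\tau$-function theory. The limiting Painlev\'e-V equation
is due to Jimbo, Miwa, M\^ori and Sato \cite{JMMS} for $s=0$ and appears in
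\cite{WF} for real $s$. For complex $s$, Borodin and Deift
\cite[Section 8]{BD} obtained it by degenerating a Painlev\'e-VI equation
which they had derived by isomonodromy methods. Najnudel, Nikeghbali and
Rubin \cite{NNR} then proved, for all $\Re s>-1/2$, that $\lambda_1(N)/N$
has a limiting distribution, that it is governed by this equation, and that
the rate of convergence is $O(1/N)$. Among later works, Forrester, Li and
Trinh \cite{FLT} computed the $1/N$ correction to the kernel, and Xu, Zhao
and Zhao \cite{XZZ} studied thinned versions of the limiting determinant by
Riemann--Hilbert analysis.

The proof in \cite{NNR} combines domination estimates for the derivatives
of the correlation functions, a spectral argument showing that the limiting
determinant has no zero, the Painlev\'e-VI theorem of \cite{FW}, and a
second series of estimates for the rate. Our purpose is to prove the same
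results without any of these four ingredients.

\subsection*{Statement of the main results}
We start from the formula for the kernel, in the form recorded in
\cite[Section 1]{NNR}. Here $\hg$ and $\chg$ are the usual hypergeometric
series, and $(x)_k=x(x+1)\cdots(x+k-1)$. All kernels are extended to the
diagonal by continuity. Put
\[
A=\frac{4^a\,|\Gamma(s+1)|^2}{\pi\,\Gamma(c)\Gamma(c+1)},
\qquad \kappa=e^{\pi b}A .
\]

\begin{theorem}[{Borodin--Olshanski \cite[Theorem 1.4]{BO}}]\label{thm:BO}
The correlation functions of \eqref{density} are
$\det(K_N(x_j,x_k))_{j,k=1}^n$, where
\begin{equation}\label{KN}
K_N(x,y)=A\,\frac{\Gamma(N+c)}{\Gamma(N)}\sqrt{w_H(x)w_H(y)}\;
\frac{P_0(x)P_1(y)-P_1(x)P_0(y)}{x-y}
\end{equation}
and, for $m=0,1$,
\[
P_m(x)=(x-i)^{N-m}\,\hg\Big[m-N,\,s+m,\,c+m;\,\frac{2}{1+ix}\Big].
\]
\end{theorem}

Let $K_{[N]}(x,y)=NK_N(Nx,Ny)$. For $x,y>0$, the kernel $K_\infty$ of
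\cite{BO,NNR} is
\begin{equation}\label{Kinf}
K_\infty(x,y)=\frac{\kappa}{(xy)^{a}}\,
\frac{\phi_0(1/x)\phi_1(1/y)-\phi_1(1/x)\phi_0(1/y)}{x-y},
\end{equation}
where $\phi_m(u)=u^me^{-iu}\,\chg[s+m,c+m;2iu]$. We take \eqref{Kinf} as a
definition, and set $K_{[\infty]}=K_\infty$. For $1\le N\le\infty$ and
$t>0$, the Fredholm determinant of $K_{[N]}$ on $(t,\infty)$ is
\begin{equation}\label{FN}
F_N(t)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{(t,\infty)^n}
\det\big(K_{[N]}(x_j,x_k)\big)_{j,k=1}^n\,dx_1\cdots dx_n .
\end{equation}
For finite $N$, inclusion--exclusion gives $F_N(t)=P[\lambda_1(N)\le Nt]$.

The following statements are the main results of \cite{NNR}. In that paper
the convergence in Theorem \ref{thm:conv} is pointwise and limited to
$p\le3$, and Theorem \ref{thm:rate} is limited to $p=0$.

\begin{theorem}\label{thm:conv}
The functions $F_N$ and $F_\infty$ are real analytic on $(0,\infty)$. For
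every $p\ge0$ and $t_0>0$, $F_N^{(p)}$ converges to $F_\infty^{(p)}$
uniformly on $[t_0,\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
For every $t>0$, $P[\lambda_1(N)/N\le t]$ tends to
$F_\infty(t)=\det(I-K_\infty)|_{L^2(t,\infty)}$.
\end{corollary}

\begin{theorem}\label{thm:PV}
The function $F_\infty$ is positive on $(0,\infty)$, and
\[
\theta(\tau)=\theta_\infty(\tau):=\tau\frac{d}{d\tau}\log F_\infty(1/\tau)
\]
satisfies, for $\tau>0$, the $\sigma$-form of the Painlev\'e-V equation
\begin{equation}\label{PV}
-\tau^2(\theta'')^2=
\big[2(\tau\theta'-\theta)+(\theta')^2+i(\bar s-s)\theta'\big]^2
-(\theta')^2(\theta'-2is)(\theta'+2i\bar s).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $t_0>0$. For all $t\ge t_0$ and $N\ge1$,
\[
\Big|P\Big[\frac{\lambda_1(N)}{N}\le t\Big]-F_\infty(t)\Big|
\le\frac{C(t_0,s)}{N}.
\]
Moreover, $|F_N^{(p)}(t)-F_\infty^{(p)}(t)|\le C(t_0,s,p)/N$ for all
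$p\ge0$, $t\ge t_0$ and $N\ge10/t_0$.
\end{theorem}

The proofs rest on two observations. The first is that, in the variable
$u=1/x$, formula \eqref{KN} is holomorphic in $\ep=1/N$ at $\ep=0$, apart
from one scalar factor. Consequently $F_N$ and $F_\infty$ are values of a
single holomorphic function. Theorem \ref{thm:conv} expresses the
continuity of this function, Theorem \ref{thm:rate} its Lipschitz
continuity, and the positivity of $F_\infty$ follows from the identity
theorem. The second observation is that the limiting operator has a
commutator of rank one with a first order differential operator. This gives
three short differential equations, from which \eqref{PV} follows by taking
the modulus of one complex number. Apart from Theorem \ref{thm:BO}, we use
only classical analysis.

Several ingredients have precedents. Borodin and Olshanski
\cite[Section 2]{BO} already took $x$ complex in order to deal with the
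diagonal of the kernel. Passing from an expansion of a kernel to one of its
determinant is standard; see for instance Bornemann \cite{Bor}. The
expression of $K_\infty$ through one function and its conjugate can be
found in \cite{BNR,DKV}, and identity \eqref{dilation} below is closely
related to Gorbunov's diagonalization of this kernel \cite{Gor}. The use of
commutators, and of the unknown functions of Section \ref{sec:PV}, comes
from Its, Izergin, Korepin and Slavnov \cite{IIKS} and from Tracy and Widom
\cite{TW}. The closest calculations are those of \cite[Section 4]{WF} and
of Lisovyy \cite[Section 5]{Lis}, who reduce a system of five equations to
Painlev\'e-VI by means of two first integrals. Lisovyy evaluates these
integrals by using that all the unknowns vanish at the singular endpoint,
which here would require $a>0$; the attempt to apply \cite{TW} described in
\cite{NNR} required $a>1/2$. What we add is the holomorphic interpolation
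in $1/N$, and a rank one version of this calculation which covers the whole
range $a>-1/2$.

\section{Proof of Theorems \ref{thm:conv} and \ref{thm:PV}}

We first construct the holomorphic function mentioned above. We then
establish the commutator identity, check that $\theta_\infty$ makes sense,
and prove the two theorems.

\subsection{Scaling limits}
Put
\begin{equation}\label{gamma}
\gamma_N=\frac{\Gamma(N+c)}{N^c\,\Gamma(N)}=1+O(1/N),
\end{equation}
the estimate being a consequence of Stirling's formula. For $N=\infty$ we
read $1/N=0$ and $\gamma_N=1$.

\begin{lemma}\label{lem:H}
There is a function $H(\ep,u,v)$, holomorphic on the set
$\{|\ep u|<1/4,\ |\ep v|<1/4\}$ of $\mathbb{C}^3$, such that for
$1\le N\le\infty$ and $0<u,v<N/4$,
\begin{equation}\label{KH}
K_{[N]}(1/u,1/v)=\kappa\gamma_N\,(uv)^{a+1}H(1/N,u,v).
\end{equation}
\end{lemma}

\begin{proof}
For $|\ep u|<1/4$, define the holomorphic functions
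\[
z=\frac{u}{1-i\ep u},\qquad
g(\ep,u)=(1+\ep^2u^2)^{-a/2}
\exp\Big(-(i+b\ep)\frac{\arctan(\ep u)}{\ep}\Big),
\]
where $\arctan(\ep u)/\ep=u-\ep^2u^3/3+\cdots$. For $m=0,1$, let
\[
f_m(\ep,u)=g(\ep,u)\,z^m\sum_{k\ge0}\frac{(s+m)_k}{(c+m)_k\,k!}\,(2iz)^k
\prod_{j=m}^{m+k-1}(1-j\ep).
\]
If $|u|<R$ and $|\ep|<1/(4R)$, then $|z|\le4R/3$, and the $k$-th term of
the series is bounded by
\[
\frac{(|s|+1)_k}{(c)_k\,k!}\Big(\frac{8R}{3}\Big)^k
\prod_{j=1}^k\Big(1+\frac{j}{4R}\Big).
\]
The ratio of consecutive bounds tends to $2/3$. Since $R>0$ is arbitrary,
$f_m$ is holomorphic on $\{|\ep u|<1/4\}$. Hence
\[
H(\ep,u,v)=\frac{f_1(\ep,u)f_0(\ep,v)-f_0(\ep,u)f_1(\ep,v)}{u-v}
\]
is holomorphic on the stated set, because its numerator vanishes for $u=v$.
As $f_m(0,u)=\phi_m(u)$, formula \eqref{KH} for $N=\infty$ is \eqref{Kinf}.

Now let $\ep=1/N$ and $x=N/u$, with $0<u<N/4$. We have
\[
x-i=\frac{1}{\ep z},\qquad \frac{2}{1+ix}=-2i\ep z,\qquad
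(m-N)_k(-\ep)^k=\prod_{j=m}^{m+k-1}(1-j\ep).
\]
Also $x-i=\sqrt{1+x^2}\,e^{-i\arctan(\ep u)}$ and
$\arctan x=\pi/2-\arctan(\ep u)$, so that
$(x-i)^N\sqrt{w_H(x)}=e^{\pi b/2}(\ep u)^ag(\ep,u)$. Therefore
\[
\sqrt{w_H(x)}\,P_m(x)=e^{\pi b/2}\ep^{a+m}u^af_m(\ep,u),
\]
and substitution in \eqref{KN} gives \eqref{KH}.
\end{proof}

\begin{proposition}\label{prop:D}
There is a function $D(\lambda,\ep,\tau)$, holomorphic on
$\mathbb{C}\times\{|\ep\tau|<1/4\}$, such that $D(0,\ep,\tau)=1$ and
\begin{equation}\label{FD}
F_N(t)=D\big(\gamma_Nt^{-c},\,1/N,\,1/t\big)
\qquad(1\le N\le\infty,\ t>4/N).
\end{equation}
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{D}
D(\lambda,\ep,\tau)=1+\sum_{n\ge1}\frac{(-\kappa\lambda)^n}{n!}
\int_{[0,1]^n}\det\big(H(\ep,\tau y_j,\tau y_k)\big)_{j,k=1}^n
\prod_{j=1}^ny_j^{2a}\,dy_j .
\end{equation}
When $(\ep,\tau)$ stays in a compact set, the entries of the determinants
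are bounded by a constant $B$. By Hadamard's inequality and
$\int_0^1y^{2a}dy=1/c$, the $n$-th term is at most
$(\kappa|\lambda|B/c)^nn^{n/2}/n!$ in modulus. The series thus converges
locally uniformly, and $D$ is holomorphic. The substitution $x_j=t/y_j$ in
\eqref{FN}, together with \eqref{KH}, gives \eqref{FD}.
\end{proof}

\subsection{Two lemmas on the limiting kernel}
For $u,v>0$, define
\[
K(u,v)=\kappa\,(uv)^aH(0,u,v),\qquad
\psi(u)=\sqrt{\kappa c}\;u^a\phi_0(u).
\]
Thus $K$ is $K_\infty$ written in the variable $u=1/x$. Note that
$H(0,\cdot,\cdot)$ and $\phi_0$ are entire.

\begin{lemma}\label{lem:psi}
We have
\begin{align}
u\psi'(u)+i(u+b)\psi(u)&=s\,\bar\psi(u),\label{ode}\\
(u-v)K(u,v)&=\Im\big(\bar\psi(u)\psi(v)\big),\label{integrable}\\
(1+u\partial_u+v\partial_v)K(u,v)&=\Re\big(\bar\psi(u)\psi(v)\big).
\label{dilation}
\end{align}
In particular, $K$ is real and symmetric.
\end{lemma}

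\begin{proof}
Kummer's transformation $\chg[\alpha,c;z]=e^z\,\chg[c-\alpha,c;-z]$ and the
relation $c-\bar s=s+1$ give $\bar\phi_0(u)=e^{-iu}\,\chg[s+1,c;2iu]$.
Comparing the coefficients of the $\chg$ series, we find
\[
\bar\phi_0-\phi_0=\frac{2i}{c}\,\phi_1,\qquad
u\phi_0'+iu\phi_0=\frac{2is}{c}\,\phi_1 .
\]
Eliminating $\phi_1$ between these relations gives \eqref{ode}, and
inserting the first one in $H(0,u,v)$ gives \eqref{integrable}. Next, let
$G=\bar\psi(u)\psi(v)$. By \eqref{ode},
\[
(u\partial_u+v\partial_v)G=i(u-v)G+2\Re\big(\bar s\,\psi(u)\psi(v)\big).
\]
Taking imaginary parts, using \eqref{integrable} and dividing by $u-v$, we
obtain \eqref{dilation}.
\end{proof}

Let $\cS$ be the space of complex functions $f(u,\tau)$ on $(0,\infty)^2$
such that $u^{-a}f$ extends to a $C^\infty$ function on
$[0,\infty)\times(0,\infty)$. It contains $\psi$. For $f,h\in\cS$, put
\begin{gather*}
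(\bK f)(u,\tau)=\int_0^\tau K(u,v)f(v,\tau)\,dv,\qquad
\langle f,h\rangle=\int_0^\tau f(v,\tau)h(v,\tau)\,dv,\\
\cL=u\partial_u+\tau\partial_\tau+i(u+b).
\end{gather*}
The pairing is bilinear, and its value is a smooth function of $\tau$. With
the notation $\hat f_\tau(y)=(\tau y)^{-a}f(\tau y,\tau)$, $0\le y\le1$, the
substitution $v=\tau y$ gives
\begin{equation}\label{scaled}
u^{-a}(\bK f)(u,\tau)=
\kappa\tau^c\int_0^1H(0,u,\tau y)\,\hat f_\tau(y)\,y^{2a}dy .
\end{equation}
So $\cS$ is preserved by $\bK$, as it is by $\cL$, by $\partial_\tau$ and by
complex conjugation. The operator $\bK$ commutes with conjugation, and
$\langle\bK f,h\rangle=\langle f,\bK h\rangle$. All integrands below are
smooth functions multiplied by the integrable weight $v^{2a}$ (or $y^{2a}$),
which justifies differentiation under the integral sign.

\begin{lemma}\label{lem:comm}
For $f\in\cS$, we have $\cL\bK f-\bK\cL f=\langle\psi,f\rangle\,\bar\psi$.
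\end{lemma}

\begin{proof}
Apply $\cL$ to $\bK f=\int_0^1\tau K(u,\tau y)f(\tau y,\tau)\,dy$, write
$i(u+b)=i(u-v)+i(v+b)$, and return to the variable $v=\tau y$. This gives
\[
\cL\bK f=\bK\cL f+\int_0^\tau
\big[\big(1+u\partial_u+v\partial_v+i(u-v)\big)K(u,v)\big]f(v,\tau)\,dv .
\]
By \eqref{integrable} and \eqref{dilation}, the square bracket equals
$\bar\psi(u)\psi(v)$.
\end{proof}

\subsection{The function $\theta_\infty$ is well defined}\label{sec:pos}
By \eqref{FD}, the function $F_\infty(t)=D(t^{-c},0,1/t)$ is analytic on
$(0,\infty)$ and tends to $1$ at infinity. By \eqref{gamma} and \eqref{FD},
it is the pointwise limit of the distribution functions $F_N$. Hence it is
nondecreasing, with values in $[0,1]$. If it vanished at some $t>0$, it
would vanish on $(0,t]$, and then everywhere by analyticity. Therefore
$F_\infty>0$, and $\theta_\infty$ is well defined and analytic.

We shall use two facts from Fredholm's theory \cite{Fre}. Let $T$ be an
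integral operator on $C[0,1]$ with a continuous kernel relative to the
measure $y^{2a}dy$. (The substitution $y\mapsto y^c$ reduces this to the
case of Lebesgue measure.) First, $I-T$ is invertible if its Fredholm
determinant is not zero. Second, if in addition the kernel is continuously
differentiable in a parameter $\tau$, then
\begin{equation}\label{jacobi}
\partial_\tau\log\det(I-T)=
-\operatorname{tr}\big((I-T)^{-1}\partial_\tau T\big),
\end{equation}
where the trace is the integral of the kernel over the diagonal. We apply
them to the operator $T_\tau$ with the real kernel
\begin{equation}\label{T}
\kappa\tau^cH(0,\tau y,\tau y')=(yy')^{-a}\,\tau K(\tau y,\tau y').
\end{equation}
By \eqref{D}, $\det(I-T_\tau)=F_\infty(1/\tau)>0$. By \eqref{scaled},
$(\widehat{\bK f})_\tau=T_\tau\hat f_\tau$.

\begin{lemma}\label{lem:inv}
The operator $I-\bK$ is a bijection of $\cS$.
\end{lemma}

\begin{proof}
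Let $h\in\cS$. For $u\le\tau$, the equation $f=h+\bK f$ is equivalent to
$\hat f_\tau=(I-T_\tau)^{-1}\hat h_\tau$. This is a smooth function of
$\tau$ with values in $C[0,1]$, since $T_\tau$ is smooth in operator norm.
The same equation and \eqref{scaled} then determine $f$ for all $u>0$, and
show that $f\in\cS$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:conv}
We have seen that $F_\infty$ is analytic. For finite $N$, expanding the
product in \eqref{density} shows that $F_N$ is a polynomial in the
functions $\int_{-\infty}^{Nt}x^kw_H(x)\,dx$, $0\le k\le2N-2$. So it is
analytic too.

Fix $t_0>0$, and let $10/t_0\le N\le\infty$. For complex $t$ with
$\Re t\ge t_0/2$, the point $(\gamma_Nt^{-c},1/N,1/t)$ lies in the compact
polydisc
\[
\Delta=\big\{|\lambda|\le(2/t_0)^c\sup\nolimits_n\gamma_n\big\}
\times\{|\ep|\le t_0/10\}\times\{|\tau|\le2/t_0\},
\]
which is contained in the domain of $D$. Formula \eqref{FD} thus extends
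$F_N$ holomorphically to this half-plane. Since $D$ is uniformly continuous
on $\Delta$,
\[
\delta_N:=\sup_{\Re t\ge t_0/2}|F_N(t)-F_\infty(t)|\longrightarrow0 .
\]
Cauchy's inequality on discs of radius $t_0/2$ gives
\begin{equation}\label{cauchy}
|F_N^{(p)}(t)-F_\infty^{(p)}(t)|\le p!\,(2/t_0)^p\,\delta_N
\qquad(t\ge t_0).
\end{equation}
This proves Theorem \ref{thm:conv} and Corollary \ref{cor}. \qed

\subsection{Proof of Theorem \ref{thm:PV}}\label{sec:PV}
Positivity was proved in Section \ref{sec:pos}. Using Lemma \ref{lem:inv},
define
\[
\chi=(I-\bK)^{-1}\psi,\qquad q(\tau)=\chi(\tau,\tau),\qquad
\omega(\tau)=s+\langle\psi,\chi\rangle .
\]

\begin{proposition}\label{prop:system}
For $\tau>0$,
\begin{equation}\label{system}
\tau q'+i(\tau+b)q=\omega\bar q,\qquad \omega'=q^2,\qquad \theta'=-|q|^2 .
\end{equation}
As $\tau\to0$,
\begin{equation}\label{small}
\begin{gathered}
q=O(\tau^a),\qquad \Im q=O(\tau^{a+1}),\qquad \theta=O(\tau^c),\\
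\omega=s+O(\tau^c),\qquad \Im\omega=b+O(\tau^{c+1}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{ode} says that $\cL\psi=s\bar\psi$. By Lemma
\ref{lem:comm},
\[
(I-\bK)\cL\chi=\cL\psi+\langle\psi,\chi\rangle\bar\psi
=\omega\bar\psi=(I-\bK)(\omega\bar\chi).
\]
Hence $\cL\chi=\omega\bar\chi$. At $u=\tau$, this is the first equation in
\eqref{system}.

By \eqref{T} and \eqref{dilation}, $\tau\partial_\tau T_\tau$ corresponds,
under $f\mapsto\hat f_\tau$, to the finite rank operator
$f\mapsto\frac12\big(\langle\psi,f\rangle\bar\psi
+\langle\bar\psi,f\rangle\psi\big)$.
So \eqref{jacobi} and the symmetry of $\bK$ give
\begin{equation}\label{theta}
\theta=-\tfrac12\big(\langle\psi,\bar\chi\rangle
+\langle\bar\psi,\chi\rangle\big)=-\langle\bar\psi,\chi\rangle .
\end{equation}
Differentiating $\chi=\psi+\bK\chi$ in $\tau$, we get
$(I-\bK)\partial_\tau\chi=q(\tau)K(u,\tau)$. Let $(\eta,\xi)$ be either
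$(\psi,\chi)$ or $(\bar\psi,\bar\chi)$, so that $\eta=(I-\bK)\xi$. Then
\[
\frac{d}{d\tau}\langle\eta,\chi\rangle
=\eta(\tau)q+\langle\xi,(I-\bK)\partial_\tau\chi\rangle
=q\,\big(\eta(\tau)+(\bK\xi)(\tau,\tau)\big)=q\,\xi(\tau,\tau).
\]
The two choices give the other two equations in \eqref{system}.

Finally, let $\tau\to0$. Since $\phi_0(0)=1$, we have $\psi=O(u^a)$ and
$\Im\psi=O(\tau u^a)$, uniformly for $0<u\le\tau$. The operator $T_\tau$ is
real and has norm $O(\tau^c)$, so $(I-T_\tau)^{-1}$ is real and stays
bounded. Hence $\chi$ satisfies the same two bounds as $\psi$. The
estimates \eqref{small} now follow from the definitions of $q$ and
$\omega$, and from \eqref{theta}.
\end{proof}

It remains to eliminate $q$ and $\omega$. Put
\[
Z=\omega\bar q^{\,2},\qquad Y=\tau\theta'-\theta ,
\]
so that $Y'=\tau\theta''$. Multiplying the first equation in \eqref{system}
by $\bar q$ and taking real parts, we obtain
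\begin{equation}\label{ReZ}
2\Re Z=\tau(|q|^2)'=-\tau\theta'' .
\end{equation}
The system also gives
\[
(|\omega|^2)'=2\Re Z,\qquad
\tau Z'=\tau|q|^4+2|\omega q|^2+2i(\tau+b)Z .
\]
In view of \eqref{ReZ}, it follows that $(|\omega|^2)'=-\tau\theta''$ and
$(\Im Z)'=-(\tau+b)\theta''$. Therefore $|\omega|^2+Y$ and
$\Im Z+Y+b\theta'$ are constant. We evaluate them as $\tau\to0$. By
\eqref{system} and \eqref{small}, $Y=O(\tau^c)$, $\omega\to s$, and
\[
\Im Z+b\theta'=(\Im\omega-b)|q|^2+\Im\big(\omega\bar q\,(\bar q-q)\big)
=O(\tau^{2c})+O(\tau^c).
\]
Since $c>0$, we conclude that
\begin{equation}\label{integrals}
|\omega|^2=|s|^2-Y,\qquad \Im Z=-(Y+b\theta').
\end{equation}
Now $|Z|^2=|\omega|^2(\theta')^2$. By \eqref{ReZ} and \eqref{integrals},
this reads
\[
-\tau^2(\theta'')^2=4(Y+b\theta')^2+4(\theta')^2\big(Y-|s|^2\big).
\]
As $i(\bar s-s)=2b$, the right-hand side of \eqref{PV} equals
\[
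\big[2(Y+b\theta')+(\theta')^2\big]^2
-(\theta')^2\big((\theta')^2+4b\theta'+4|s|^2\big),
\]
which expands to the same expression. This proves \eqref{PV}. \qed

\section{The rate of convergence: proof of Theorem \ref{thm:rate}}

We keep the notation of Section \ref{sec:conv}. The function $D$ is
holomorphic near the compact convex set $\Delta$, so it is Lipschitz on
$\Delta$, with a constant $L$ that depends only on $t_0$ and $s$. For
$N\ge10/t_0$, \eqref{FD} and \eqref{gamma} give
\[
\delta_N\le L\Big((2/t_0)^c\,|\gamma_N-1|+\frac1N\Big)\le\frac{C(t_0,s)}{N}.
\]
Together with \eqref{cauchy}, this proves the theorem for $N\ge10/t_0$ and
every $p$. If $N<10/t_0$, we only have to treat $p=0$. Both $F_N(t)$ and
$F_\infty(t)$ lie in $[0,1]$, so their distance is at most
$1<10/(t_0N)$. \qed

\section{Concluding remarks about the limit law and $U(N)$}

The system \eqref{system} also shows that the limit law has no mass at $0$.
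Since $H(0,0,0)=1$, the series \eqref{D} gives
$1-F_\infty(t)\sim\kappa t^{-c}/c$ as $t\to\infty$, so $\theta$ is not
identically zero. It is nonincreasing and tends to $0$ at the origin. Hence
it stays below a negative constant for large $\tau$, and
\[
F_\infty(1/\tau)=\exp\Big(\int_0^\tau\frac{\theta(r)}{r}\,dr\Big)
\longrightarrow0\qquad(\tau\to\infty).
\]
Thus $\lambda_1(N)/N$ converges in law to a random variable with values in
$(0,\infty)$ and with an analytic density.

Finally, consider the unitary matrix $U=(X+i)(X-i)^{-1}$. An eigenvalue
$\cot(\vartheta/2)$ of $X$, with $0<\vartheta<2\pi$, corresponds to the
eigenvalue $e^{i\vartheta}$ of $U$. Let $\vartheta_1(N)$ be the smallest of
these angles. For fixed $\tau>0$ we have
$N^{-1}\cot(\tau/N)=1/\tau+O(N^{-2})$, and Theorem \ref{thm:rate} yields,
as $N\to\infty$,
\[
P\big[N\vartheta_1(N)\ge2\tau\big]=F_N\big(N^{-1}\cot(\tau/N)\big)
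=\exp\Big(\int_0^\tau\frac{\theta(r)}{r}\,dr\Big)+O(1/N).
\]

\begin{thebibliography}{99}

\bibitem{Bor} F. Bornemann, \textit{A note on the expansion of the smallest
eigenvalue distribution of the LUE at the hard edge}, arXiv:1504.00235,
2015.

\bibitem{BD} A. Borodin, P. Deift, \textit{Fredholm determinants,
Jimbo--Miwa--Ueno $\tau$-functions, and representation theory}, Commun.
Pure Appl. Math., vol. 55, 2002, pp. 1160--1230.

\bibitem{BO} A. Borodin, G. Olshanski, \textit{Infinite random matrices and
ergodic measures}, Commun. Math. Phys., vol. 223, 2001, pp. 87--123.

\bibitem{BNR} P. Bourgade, A. Nikeghbali, A. Rouault, \textit{Hua--Pickrell
measures on general compact groups}, arXiv:0712.0848v1, 2007.

\bibitem{DKV} P. Deift, I. Krasovsky, J. Vasilevska, \textit{Asymptotics
for a determinant with a confluent hypergeometric kernel}, Int. Math. Res.
Not., 2011, pp. 2117--2160.

\bibitem{FLT} P.J. Forrester, S.-H. Li, A.K. Trinh, \textit{Asymptotic
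correlations with corrections for the circular Jacobi $\beta$-ensemble},
arXiv:2008.13124, 2020.

\bibitem{FW} P.J. Forrester, N.S. Witte, \textit{Application of the
$\tau$-function theory of Painlev\'e equations to random matrices:
$P_{VI}$, the JUE, CyUE, cJUE and scaled limits}, Nagoya Math. J., vol.
174, 2004, pp. 29--114.

\bibitem{Fre} I. Fredholm, \textit{Sur une classe d'\'equations
fonctionnelles}, Acta Math., vol. 27, 1903, pp. 365--390.

\bibitem{Gor} S.M. Gorbunov, \textit{Unitary transform diagonalizing the
confluent hypergeometric kernel}, arXiv:2504.09732, 2025.

\bibitem{IIKS} A.R. Its, A.G. Izergin, V.E. Korepin, N.A. Slavnov,
\textit{Differential equations for quantum correlation functions}, Int. J.
Mod. Phys. B, vol. 4, 1990, pp. 1003--1037.

\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori, M. Sato, \textit{Density
matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent},
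Physica D, vol. 1, 1980, pp. 80--158.

\bibitem{Lis} O. Lisovyy, \textit{Dyson's constant for the hypergeometric
kernel}, arXiv:0910.1914, 2009.

\bibitem{NNR} J. Najnudel, A. Nikeghbali, F. Rubin, \textit{Scaled limit
and rate of convergence for the largest eigenvalue from the generalized
Cauchy random matrix ensemble}, J. Stat. Phys., vol. 137, 2009, pp.
373--406; arXiv:0901.4800.

\bibitem{TW} C.A. Tracy, H. Widom, \textit{Fredholm determinants,
differential equations and matrix models}, Commun. Math. Phys., vol. 163,
1994, pp. 33--72.

\bibitem{WF} N.S. Witte, P.J. Forrester, \textit{Gap probabilities in the
finite and scaled Cauchy random matrix ensembles}, Nonlinearity, vol. 13,
2000, pp. 1965--1986.

\bibitem{XZZ} S.-X. Xu, S.-Q. Zhao, Y.-Q. Zhao, \textit{On the Fredholm
determinant of the confluent hypergeometric kernel with discontinuities},
arXiv:2402.11214, 2024.

\end{thebibliography}

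\end{document}
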